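\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathbf e}
\newcommand{\tG}{\widetilde G}
\newcommand{\tGa}{\widetilde\Gamma}

\title{The depth zero $\ell$-blocks of $p$-adic classical groups}
\author{Claude}
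\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive $p$-adic group and $\ell\ne p$ a prime. Lanard decomposed the category of depth zero $\Zl$-representations of $G$ into factors which need not be blocks. We show, for every $G$ and every $\ell$, that the blocks are governed by the Bernstein classes whose Deligne--Lusztig parameter has order prime to $\ell$. For $p$ odd, we then list the blocks of all symplectic, special orthogonal and unitary groups and of their inner forms, for every $\ell$. The list depends on one explicit inequality. With a theorem of Dat and Fintzen, it gives the blocks of these groups in all depths when $p$ does not divide the order of the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$, with residue field of cardinality $q$ and characteristic $p$, and a prime $\ell\neq p$. Let $G$ be the group of $F$-points of a connected reductive group. We study the category $\Rep^0_{\Zl}(G)$ of smooth depth zero representations of $G$ over $\Zl$. The problem is to find its blocks, that is, its indecomposable direct factors.

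Over $\Ql$ the blocks are those of Bernstein. With integral or modular coefficients they were found for $\GL_n$ and its inner forms by Vign\'eras, Helm and S\'echerre--Stevens \cite{Vi,He,SS}. When $G$ splits over an unramified extension, Lanard \cite{La1,La2} constructed a decomposition
\begin{equation}\label{lanard}
\Rep^0_{\Zl}(G)=\prod_{[\mathbf S,\theta]_e}\Rep_{\Zl}^{(\mathbf S,\theta)}(G),
\end{equation}
and observed that its factors are not blocks in general. In \cite{La3} he split the unipotent factor into blocks for simply connected groups, under conditions on $\ell$, with an explicit answer for $\mathrm{SL}_n$ and $\Sp_{2n}$. Helm, Kurinczuk, Skodlerack and Stevens \cite{HKSS} showed that the depth zero blocks of any $G$ are the connected components of a graph of projective representations. This gives a procedure for computing the blocks, but not their list. Dat and Fintzen \cite{DF} recently reduced the tame case to depth zero. For symplectic, orthogonal and unitary groups, the list of depth zero blocks has to our knowledge remained unknown beyond the banal and unipotent cases. We give it here.

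\subsection{Blocks of a reductive group}

For a point $x$ of the extended building, let $\Gamma_x$ be the quotient of the stabiliser of $x$ by the pro-$p$ radical of its parahoric subgroup. Each $\chi\in\Irr(\Gamma_x)$ determines a Bernstein class $\s(\chi)$. We call $\chi$ and $\s(\chi)$ \emph{$\ell$-regular} if the Deligne--Lusztig parameter of $\chi$ has order prime to $\ell$. On the $\ell$-regular classes, let $\approx$ be the equivalence relation generated by $\s(\chi)\approx\s(\chi')$, where $\chi$ and $\chi'$ are $\ell$-regular characters in one $\ell$-block of some $\Gamma_x$.

\begin{The}\label{A}
Let $G$ and $\ell\neq p$ be arbitrary.
\begin{enumerate}
\item If $\chi,\chi'\in\Irr(\Gamma_x)$ lie in the same $\ell$-block, then $\s(\chi)$ and $\s(\chi')$ lie in the same block of $\Rep^0_{\Zl}(G)$.
\item Every block of $\Rep^0_{\Zl}(G)$ contains an $\ell$-regular Bernstein class. Two such classes lie in the same block if and only if they are $\approx$-equivalent.
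\end{enumerate}
\end{The}

The first part is implicit in \cite{HKSS}. The second says that the other Bernstein classes create no further links. It extends a result of \cite{La3} to all groups, all series and all primes.

\subsection{Blocks of a classical group}\label{introB}

Suppose that $p$ is odd. Let $D$ be $F$, a quadratic extension of $F$, or the quaternion division algebra over $F$, and let $k$ be its residue field. Let $\tG$ be the isometry group of a non-degenerate $\varepsilon$-hermitian space over $D$, and $G$ the group of $F$-points of its identity component. Thus $G=\tG$ unless $G$ is the special orthogonal group of a quadratic space. We leave aside the split group $\SO_2=\GL_1$.

A depth zero Bernstein class of $G$ has a \emph{label}, defined in Section \ref{labels}. It is indexed by classes $f$ of cuspidal representations of the groups $\GL_a(k)$, where $a=\deg f$, and it consists of the following data.
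\begin{itemize}
\item An integer $n_f\ge0$ for each $f$, which counts the factors of class $f$ in the cuspidal support.
\item A \emph{charge} $\kappa_j$ for each \emph{end} $j$ of $f$. A class has either two ends or none. According to the end, $\kappa_j$ lies in $\frac12+2\Z$, in $1+4\Z$ or in $2\Z$.
\item A sign $\eta_i$ for each of the two residual forms of $G$ that is orthogonal of odd dimension.
\end{itemize}
Put
\[ m_f=2n_f+\sum_{j\text{ end of }f}\lfloor\kappa_j^2/2\rfloor,\qquad Q_f=|k|^{\deg f},\qquad d_f=\text{the order of $Q_f$ modulo $\ell$}.\]
The Bernstein class is $\ell$-regular when $m_f=0$ for all $f$ of order divisible by $\ell$.

\begin{Def}
Let $\ell$ be odd. An end $j$ of $f$ is \emph{$\ell$-unitary} if $-Q_f^{\kappa_j}$ is a power of $Q_f$ modulo $\ell$; this does not depend on the value of the charge. The class $f$ is \emph{loose} for a given label if it has an $\ell$-unitary end $j$ with
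\[ d_f\le 2\,(n_f+|\kappa_j|-1).\]
\end{Def}

\begin{Def}\label{equiv}
Two $\ell$-regular labels are \emph{$\ell$-equivalent} if the following conditions hold.
\begin{enumerate}
\item[(a)] $m_f=m'_f$ for all $f$, and $\kappa_j\equiv\kappa'_j \pmod 4$ for all $j$.
\item[(b)] If $\ell$ is odd, then $\eta_i=\eta'_i$ for all $i$, and $\kappa_j=\kappa'_j$ for all $j$, except possibly for the $\ell$-unitary ends of classes that are loose for both labels.
\end{enumerate}
\end{Def}

\begin{The}\label{B}
Let $p$ be odd and let $\ell\ne p$ be any prime.
\begin{enumerate}
\item If $G=\tG$, the blocks of $\Rep^0_{\Zl}(G)$ are in bijection with the $\ell$-equivalence classes of $\ell$-regular labels.
\item If $G\ne\tG$, the $\tG$-orbits of blocks are in bijection with these classes modulo the involution $\iota$ that negates all the $\eta_i$ and all the charges in $2\Z$. An orbit has two elements if both residual forms have even dimension and $m_f=0$ for the two characters $f$ of $k^\times$ with $f^2=1$. Otherwise it has one.
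\end{enumerate}
\end{The}

Ramified groups and groups that are not quasi-split are allowed. The factors of \eqref{lanard} only record condition (a), so condition (b) says exactly how they split into blocks.

\begin{Cor}\label{C}
Suppose moreover that $p$ does not divide the order of the absolute Weyl group of $G$. The blocks of the whole category $\Rep_{\Zl}(G)$ are indexed by the triples $(\phi,I,B)$, where $(\phi,I)$ is a parameter of \cite{DF} and $B$ is a depth zero block of the twisted Levi subgroup $G_{\phi,I}$. The blocks $B$ are listed by Theorem \ref{B} and the case of general linear groups.
\end{Cor}

\begin{Rem}
One would like a closed list for every reductive group. We do not obtain one for spin or exceptional groups, for instance, or for $p=2$. There Theorem \ref{A} leaves a finite computation with blocks of finite groups. We do settle $\ell=2$ for all isogeny classes in types $B$, $C$, $D$ in the setting of \eqref{lanard} (Proposition \ref{two}).
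\end{Rem}

\subsection{Plan of the article}

Section \ref{sec2} proves Theorem \ref{A}. Section \ref{sec3} determines which Harish-Chandra series of a finite classical group meet a common block. Up to signs this follows from the work of Fong and Srinivasan. The signs arise because the groups, or their centres, are disconnected, and we must show that blocks do not mix them. For this we use an endomorphism of Harish-Chandra induction borrowed from the theory of categorical actions \cite{DVV,LLZ,LSZ}. Section \ref{sec4} proves Theorem \ref{B} and its consequences.

\section*{Notations}

For $x$ in the extended building, $G_x\supset G_x^\circ\supset G_x^+$ denote the stabiliser of $x$, the parahoric subgroup and its pro-$p$ radical. We put $\Gamma_x=G_x/G_x^+$ and $\overline G_x=G_x^\circ/G_x^+$. Characters take values in $\Ql$, and blocks of finite groups are $\ell$-blocks. A character of a disconnected group such as $\Gamma_x$ is $\ell$-regular if the constituents of its restriction to the identity component lie in Lusztig series of order prime to $\ell$. We fix compatible systems of roots of unity, and we write $r(\kappa)=\lfloor\kappa^2/2\rfloor$. Our reference for the block theory of finite groups is \cite{Na}.

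\section{Reduction to $\ell$-regular Bernstein classes}\label{sec2}

In this section $G$ is arbitrary. We use the projective generators of \cite{HKSS}, and show that a morphism between two of them can always be detected on $\ell$-regular characters.

\subsection{Two lemmas}

\begin{Lem}\label{types}
For $\chi\in\Irr(\Gamma_x)$, the representation $\ind_{G_x}^G\chi$ lies in a single Bernstein block $\s(\chi)$. Every depth zero class arises in this way. Whether $\chi$ is $\ell$-regular depends only on $\s(\chi)$.
\end{Lem}

\begin{proof}
Among the facets whose closure contains $x$, choose $\sigma$ maximal with $\chi^{G_\sigma^+}\ne0$. Take $y\in\sigma$ general enough for $G_y$ to fix $\sigma$ pointwise, so that $G_y\subset G_x$. Let $\rho$ be an irreducible constituent of the $\Gamma_y$-module $\chi^{G_y^+}$. It is cuspidal on $\overline G_y$ by maximality, and $\ind_{G_x}^G\chi$ is a summand of $\ind_{G_y}^G\rho$.

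Let $MN$ be a parabolic subgroup whose Levi factor $M$ is attached to $\sigma$. Then $\Gamma_y=M_y/M_y^+$. We use the following facts from \cite[\S6]{MP} and \cite[\S4]{Mo}. The irreducible representations of $M$ containing $\rho$ are supercuspidal and form one inertial class. For admissible $\pi$, the map $\pi^{G_y^+}\to(\pi_N)^{M_y^+}$ is bijective. Every depth zero Bernstein class comes from such a triple $(M,M_y,\rho)$, which is unique up to conjugacy.

So all irreducible quotients of the finitely generated representation $\ind_{G_y}^G\rho$ lie in one Bernstein block, and hence so does this representation. Finally, $\chi$ is $\ell$-regular if and only if $\rho$ is, because Harish-Chandra induction respects Lusztig series.
\end{proof}

The next argument is due to Hiss; see \cite[Theorem 9.12]{CE}.

\begin{Lem}\label{hiss}
The character of a non-zero projective $\Zl\Gamma_x$-module of finite rank has an $\ell$-regular constituent.
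\end{Lem}

\begin{proof}
Let $\Phi$ be its restriction to $\overline G_x$. The regular character is a linear combination of Deligne--Lusztig characters $R_T(\theta)$, so $\langle\Phi,R_T(\theta)\rangle\neq0$ for some $(T,\theta)$. Now $\Phi$ is supported on the $\ell'$-elements, where $R_T(\theta)$ agrees with $R_T(\theta_{\ell'})$. Hence $\langle\Phi,R_T(\theta_{\ell'})\rangle\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

For a block $b$ of $\Gamma_x$, put $P_{x,b}=\ind_{G_x}^G(\Zl\Gamma_xb)$. These representations are projective and generate $\Rep^0_{\Zl}(G)$. By Lemma \ref{hiss}, $b$ contains an $\ell$-regular character $\chi$. The $\approx$-class $c(x,b)$ of $\s(\chi)$ does not depend on the choice of $\chi$.

Suppose that $\Hom_G(P_{x,b},P_{x',b'})\ne0$. As a $\Gamma_x$-module this space is $b\,(P_{x',b'})^{G_x^+}$. It is a summand of the permutation module on $G_x^+\backslash G/G_{x'}^+$, whose point stabilisers are $p$-groups. Splitting it along $G_x\backslash G/G_{x'}$ writes it as a direct sum of projective modules of finite rank. By Lemma \ref{hiss}, some $\ell$-regular $\chi\in\Irr(b)$ therefore satisfies $\Hom_G(\ind_{G_x}^G\chi,P_{x',b'}\otimes\Ql)\neq0$. By Lemma \ref{types}, $\s(\chi)=\s(\chi')$ for some $\chi'\in\Irr(b')$, and $\chi'$ is $\ell$-regular. Thus $c(x,b)=c(x',b')$.

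It follows that $\Rep^0_{\Zl}(G)$ is the product, over the $\approx$-classes $c$, of the subcategories generated by the $P_{x,b}$ with $c(x,b)=c$. It remains to show that each of these is indecomposable.

Let $z$ be an idempotent in the centre of $\Rep^0_{\Zl}(G)$. It acts on each Bernstein block $\s$ by a scalar $z(\s)\in\{0,1\}$. So it acts on the submodule $\Zl\Gamma_xb$ of $P_{x,b}$ as multiplication by $\sum_{\chi\in\Irr(b)}z(\s(\chi))e_\chi$, where $e_\chi$ is the central idempotent of $\chi$. Since $z$ preserves $P_{x,b}$, this idempotent is integral, and so it equals $0$ or $b$. Hence $z(\s(\chi))$ is constant on $\Irr(b)$. This proves (1). It also shows that $z$ acts on $P_{x,b}$ by a scalar depending only on $c(x,b)$, which proves (2).\qed

\subsection{The prime $2$ in types $B$, $C$ and $D$}

\begin{Lem}\label{twofinite}
Let $\mathbf H$ be a connected reductive group over a finite field of odd characteristic. Suppose that its components have classical type, other than ${}^3D_4$, and that $\pi_0(Z(\mathbf H))$ is a $2$-group. For $s$ of odd order in the dual group, the union of the Lusztig series whose parameter has odd part $s$ is a single $2$-block.
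\end{Lem}

\begin{proof}
The connected centraliser of $s$ is a Levi subgroup, since no bad prime divides the order of $s$. The component group of the centraliser has odd order and is a subquotient of $\pi_0(Z(\mathbf H))$, so it is trivial. The Morita equivalence of \cite{BR} reduces us to $s=1$, which is \cite[Theorem 21.14]{CE}.
\end{proof}

\begin{Pro}\label{two}
Let $p$ be odd and $\ell=2$. Let $G$ be semisimple and split over an unramified extension, with simple factors of type $B$, $C$ or $D$ and no triality form. Then the factors of \eqref{lanard} are blocks.
\end{Pro}

\begin{proof}
By \cite[\S\S2--3]{La2}, a factor is generated by projective representations $P_{\sigma,s}=\ind_{G_\sigma^\circ}^G(\Zl\overline G_\sigma e_s)$, where $e_s$ is the idempotent of the union of series in Lemma \ref{twofinite}. The pairs $(\sigma,s)$ run over one class for the equivalence relation generated by conjugation and by passing to a face.

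The fundamental group of $G$ is a $2$-group, and the coefficients of the highest roots are at most $2$. So Lemma \ref{twofinite} applies to $\overline G_\sigma$, and $\Gamma_x/\overline G_x$ is a $2$-group for $x\in\sigma$. Hence a unique block $b$ of $\Gamma_x$ covers $e_s$, and $P_{\sigma,s}$ is a summand of $P_{x,b}$. It therefore lies in a single block of $G$. Finally, $P_{\sigma,s}$ is a summand of the corresponding representation for any face of $\sigma$. So all these generators lie in the same block.
\end{proof}

\section{Finite classical groups}\label{sec3}

Let $k$ be a finite field of odd cardinality $Q$. We write $X(V)$ for the full isometry group of a non-degenerate space $V$ over $k$. The space belongs to one of four families: unitary, symplectic, even orthogonal or odd orthogonal. Harish-Chandra theory is taken with respect to the stabilisers of isotropic flags. In particular, the orthogonal group of a hyperbolic plane has no cuspidal character. The aim of this section is Propositions \ref{nec} and \ref{suf}.

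\subsection{Charges and symbols}\label{recall}

Following Green, we identify a cuspidal character $\tau$ of $\GL_a(k)$ with an orbit of size $a=\deg\tau$ of $x\mapsto x^Q$ on $\overline k^\times$. The \emph{order} of $\tau$ is the order of its elements, and $Q_\tau=Q^{\deg\tau}$. We write $1$ and $\zeta$ for the orbits $\{1\}$ and $\{-1\}$. The dual $\tau^*$ is the image of $\tau$ under $x\mapsto x^{-1}$, or under $x\mapsto x^{-\sqrt Q}$ in the unitary family. Each self-dual $\tau$ has a type and a set of charges.
\[\begin{array}{|c|l|c|}\hline
\text{type}&\tau&\text{charges}\\\hline
\mathrm O&\zeta\text{ (symplectic)};\ \ 1,\zeta\text{ (even orthogonal)}&2\Z\\
\mathrm S&1\text{ (symplectic)};\ \ 1,\zeta\text{ (odd orthogonal)}&1+4\Z\\
\mathrm U&\text{all other cases}&\tfrac12+2\Z\\\hline
\end{array}\]

A \emph{symbol} of charge $\kappa$ is a pair of sets, its \emph{rows},
\[ S=\{\tfrac\kappa2+\lambda_a-a+\tfrac12: a\ge1\},\qquad T=\{-\tfrac\kappa2+\mu_a-a+\tfrac12: a\ge1\},\]
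where $\lambda$ and $\mu$ are partitions. Its \emph{size} is $2(|\lambda|+|\mu|)+r(\kappa)$. We say that $S$ and $T$ have \emph{heights} $\kappa/2$ and $-\kappa/2$. Adjoining an element to a row raises its height by one.

We recall Lusztig's classification \cite{Lu} in this notation. See \cite[Chapter 4]{GM}, and \cite[\S1]{AMR} and \cite[\S7]{LS} for the symplectic and full orthogonal groups.

\smallskip
\noindent\textbf{(L1)} The cuspidal characters $\rho$ of $X(V_0)$ are in bijection with the families of charges $(\kappa_\tau)_{\tau=\tau^*}$ such that $\dim V_0=\sum\deg\tau\cdot r(\kappa_\tau)$, with two modifications. In the odd orthogonal family, one adds $1$ to this sum and adjoins the sign $\eta=\rho(-1)/\rho(1)$. In the even orthogonal family, one requires that
\[\textstyle\sum_{\text{type O}}\kappa_\tau/2+\sum_{\text{type U}}r(\kappa_\tau)\]
be even if $V_0$ is split and odd otherwise. The semisimple parameter of $\rho$ determines the $|\kappa_\tau|$. This determines $\kappa_\tau$ in types S and U. In type O we shall fix the sign in Section \ref{signs}.

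\smallskip
\noindent\textbf{(L2)} The cuspidal support of $\chi\in\Irr X(V)$ consists of a cuspidal character $\rho$ as above and of $n_\tau$ factors equal to $\tau$ or $\tau^*$, for each $\tau$. We attach to $\chi$ the charges and the sign of $\rho$. The Hecke algebra of this series is a tensor product. It has a factor of type $A_{n_\tau-1}$ for each pair $\tau\ne\tau^*$, and a factor of type $B_{n_\tau}$ with parameters $Q_\tau^{|\kappa_\tau|}$ and $Q_\tau$ for each self-dual $\tau$. So $\chi$ has a partition at each pair, and a symbol $\Sigma_\tau(\chi)$ of charge $\kappa_\tau$ and size $m_\tau=2n_\tau+r(\kappa_\tau)$ at each self-dual $\tau$. The index character of the Hecke algebra corresponds to the partition $(n_\tau)$ in the higher row. Up to the order of the rows, these are the data given by Jordan decomposition. In type U, the set $2(S\cup T)$ is the $\beta$-set of the usual partition.

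\smallskip
\noindent\textbf{(L3)} We consider the semisimple parameter $s(\chi)$ up to isometries of the dual space. It determines, and is determined by, the $n_\tau$ for $\tau\ne\tau^*$ together with the $m_\tau$ and the $\kappa_\tau$ modulo $4$ for $\tau=\tau^*$.

\smallskip
Changing a charge by a multiple of $4$ does not change the Witt class of $V_0$. We let $A$ be the group of permutations of $\Irr X(V)$ generated by conjugation by similitudes and, in the orthogonal families, by twisting by $\det$. It permutes the blocks and preserves $s(\chi)$ and the unordered symbols.

\subsection{The sign of a charge of type O}\label{signs}

Fix $\tau$ of type O. Let $\varepsilon=-1$ in the symplectic family and $\varepsilon=1$ in the even orthogonal one. Put $V'=V\perp\langle v,v'\rangle$, where $(v,v')$ is a hyperbolic pair. The stabiliser of the line $kv$ is $P=(k^\times\times X(V))\ltimes U$. Define
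\[\e=\frac1{|k^\times U|}\sum_{t\in k^\times,\ u\in U}\tau(t)\,tu,\qquad M_V=\Ql[X(V')]\,\e .\]
The bimodule $M_V$ gives the Harish-Chandra induction functor $\mathsf F$ that adds one factor $\tau$. We denote its adjoint by $\mathsf E$.

Let $w\in X(V')$ fix $V$ pointwise and send $v\mapsto v'$ and $v'\mapsto\varepsilon v$. The order $|U|$ is $Q^{\dim V+1}$ in the symplectic family and $Q^{\dim V}$ in the orthogonal one. So we can fix a constant $\gamma$ such that $c_V=\gamma Q^{-\dim V/2}$ satisfies $c_V^2=\tau(\varepsilon)/|U|$ for all $V$ in the family. Right multiplication by $c_V^{-1}\e w\e$ is an endomorphism $Z$ of the bimodule $M_V$, and hence of $\mathsf F$. This is the operator of \cite{DVV,LLZ,LSZ}. We prove what we need about it in our normalisation.

\begin{Lem}\label{sign}
Let $\rho$ be cuspidal. The eigenvalues of $Z$ on $\mathsf F\rho$ are $Q^{\kappa/2}$ and $-Q^{-\kappa/2}$ for a unique $\kappa=\pm|\kappa_\tau(\rho)|$. Setting $\kappa_\tau(\rho)=\kappa$ for each $\tau$ of type O gives a bijection as in \textup{(L1)}. There is an element $a_\tau\in A$ which negates $\kappa_\tau$ and preserves the other charges.
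\end{Lem}

\begin{proof}
The algebra $\End(\mathsf F\rho)$ has the basis $1,Z$, indexed by the double cosets $P$ and $PwP$. We have $(\e w\e)^2=|U|^{-1}\sum_{u\in U}\e wuw\e$. The term $u=1$ gives $c_V^2\e$, and $wuw\notin P$ for $u\neq1$. So $Z^2-1$ is a multiple of $Z$ on $\mathsf F\rho$, and the product of the two eigenvalues is $-1$. Their ratio is $-Q^{\pm\kappa_\tau}$ by (L2). This gives the first assertion.

Twisting $\rho$ by $\det$ multiplies the eigenvalues by $\det w=-1$. A similitude of $V$ with multiplier $\nu$ extends to $V'$ by $v\mapsto v$, $v'\mapsto\nu v'$. It fixes $\e$ and conjugates $w$ to $w\nu$, with $\nu\in k^\times\subset P$. So it multiplies the eigenvalues by $\tau(\nu)$. Multiplying the eigenvalues by $-1$ negates $\kappa$.

We can thus take for $a_\zeta$ the conjugation by a similitude of non-square multiplier. In the orthogonal family we take for $a_1$ its composite with the twist by $\det$. All choices of signs therefore occur, and the count in (L1) shows that each occurs once.
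\end{proof}

\begin{Lem}\label{branch}
For $\chi\in\Irr X(V)$, the character $\mathsf F\chi$ is the multiplicity-free sum of the characters obtained by replacing an element $x$ of one row of $\Sigma_\tau(\chi)$ by an element $x+1$ not in that row. On such a constituent, $Z$ acts by $Q^{x+1/2}$ if the row is $S$, and by $-Q^{x+1/2}$ if it is $T$.
\end{Lem}

When $\kappa_\tau=0$, the lemma also fixes the order of the two rows.

\begin{proof}
By (L2), $\chi$ occurs in $\mathsf F^n\rho'$ for a unique irreducible $\rho'$ with $n_\tau(\rho')=0$, and $\End(\mathsf F^n\rho')$ is the Hecke algebra of type $B_n$.

We first compute the effect of moving the line $kv$ across a cuspidal factor $\tau'$ of degree $a$. Let $y$ be the permutation matrix that does this. Then $w$ becomes $y^{-1}wy$, and the lengths add. Write $[g]$ for $g$ multiplied on both sides by the averaging idempotents of the relevant unipotent radicals. Then $[y^{-1}wy]=[y^{-1}][w][y]$, while $c_V$ is multiplied by $Q^{-a}$.

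If $\tau'\ne\tau$, then $[y^{-1}][y]=Q^{-a}$, because only the trivial double coset contributes. So the two operators $Z$ are conjugate. Hence $Z$ has on $\mathsf F\rho'$ the eigenvalues of Lemma \ref{sign}.

If $\tau'=\tau$, then $t=\tau(-1)Q[y]$ is the standard generator, with $(t-Q)(t+1)=0$. The operators $Z_b$ on the successive copies of $\mathsf F$ in $\mathsf F^n\rho'$ therefore satisfy $Z_{b+1}=Q^{-1}t_bZ_bt_b$.

So the $Z_b$ are the Jucys--Murphy elements of the Hecke algebra of type $B_n$ in which $Z_1$ has eigenvalues $Q^{\kappa_\tau/2}$ and $-Q^{-\kappa_\tau/2}$. Induction to type $B_{n+1}$ adds one box to the bipartition. For a box of content $c$, the element $Z_{n+1}$ acts by $Q^{c}$ times the eigenvalue attached to its partition \cite{AK}. This is the assertion.
\end{proof}

\subsection{The theorem of Fong and Srinivasan}

For the rest of Section \ref{sec3}, $\ell$ is odd and prime to $Q$. Let $d=d_\tau$ be the order of $Q_\tau$ modulo $\ell$. A self-dual $\tau$ is \emph{$\ell$-unitary} if $-Q_\tau^{\kappa_\tau}$ is a power of $Q_\tau$ modulo $\ell$, and \emph{$\ell$-linear} otherwise. In types O and S, $\tau$ is $\ell$-unitary exactly when $d$ is even. In type U, it is so exactly when $-\sqrt{Q_\tau}$ has odd order, and this order is then $d$.

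We define \emph{moves} on the symbols at $\tau$. If $\tau$ is $\ell$-linear, a move replaces an element $x$ of a row by $x-d$ in the same row. If $\tau$ is $\ell$-unitary, a move removes $x$ from one row and adjoins $x-d/2$ to the other. In both cases the new element must not already be in its row. A move of the second kind changes the charge by $\pm2$ and lowers the size by $d$. The \emph{core} of a symbol is obtained by making moves for as long as possible. For $\tau\neq\tau^*$, the core is the $d$-core of the partition.

\begin{The}[\cite{FS1}, {\cite[\S\S10--13]{FS2}}]\label{FS}
Two characters $\chi,\chi'\in\Irr X(V)$ lie in $A$-conjugate blocks if and only if the $\ell'$-parts of $s(\chi)$ and $s(\chi')$ are conjugate and, at each $\tau$ of order prime to $\ell$, the two cores agree up to the order of the rows.
\end{The}

In the symplectic and even orthogonal families, \cite{FS2} treats the connected group of similitudes $J^\circ$. The form above follows by Clifford theory. Indeed, the full group of similitudes $J$ has abelian quotient by the identity component $X^\circ$ of $X(V)$. So the $A$-orbits of characters or blocks of $X(V)$ correspond to the orbits of characters or blocks of $J^\circ$ under conjugation by $J$ and twisting by characters of $J^\circ/X^\circ$. Passing to these orbits forgets the lift of $s(\chi)$ and the doubling of degenerate symbols. See also \cite[\S5.2 and Appendix B]{FLZ}.

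For $\ell$-unitary $\tau$, we consider the inequality
\begin{equation}\label{ineq}
d\le2\,(n+|\kappa|-1).
\end{equation}

\begin{Lem}\label{comb}
Let $\tau$ be $\ell$-unitary, and put $m=2n+r(\kappa)$.
\begin{enumerate}
\item If a symbol of size $m$ and charge $\kappa$ admits a move, then \eqref{ineq} holds.
\item Suppose that \eqref{ineq} holds and that $\kappa\ge2$. There are symbols $\Sigma$ and $\Sigma'$ of size $m$, of charges $\kappa$ and $\kappa-4$, which both move to one symbol $\Sigma_0$ of charge $\kappa-2$. The symmetric statement holds for $\kappa\le-2$.
\end{enumerate}
\end{Lem}

\begin{proof}
A move gives $m-d\ge r(\kappa\pm2)\ge r(|\kappa|-2)$, and $r(\kappa)-r(|\kappa|-2)=2|\kappa|-2$. This proves (1).

For (2), let $\Sigma$ have $\lambda=(n)$ and $\mu=\varnothing$. The largest elements of its rows are $\frac\kappa2+n-\frac12$ and $-\frac\kappa2-\frac12$. By \eqref{ineq}, the first of these can be moved to $T$. Call the result $\Sigma_0=(S_0,T_0)$. The set $S_0+\frac d2$ has height $\frac{\kappa-2+d}2$, which exceeds the height $\frac{2-\kappa}2$ of $T_0$. So some $x\in S_0$ has $x+\frac d2\notin T_0$. Removing $x$ from $S_0$ and adjoining $x+\frac d2$ to $T_0$ gives $\Sigma'$.
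\end{proof}

\subsection{Invariance of the sign}

Theorem \ref{FS} does not see the sign of a charge of type O. The next result supplies it.

\begin{Pro}\label{rigid}
Let $\tau$ be of type \textup{O}. Let $\chi$ and $\chi'$ be $\ell$-regular characters in one block, with $|\kappa_\tau(\chi)|=|\kappa_\tau(\chi')|$. Suppose that $\tau$ is $\ell$-linear, or that \eqref{ineq} fails for $(n_\tau,\kappa_\tau)$. Then $\kappa_\tau(\chi)=\kappa_\tau(\chi')$.
\end{Pro}

\begin{proof}
We may assume $\kappa_\tau\neq0$. Note that $n_\tau$ is the same for $\chi$ and $\chi'$. We begin with a criterion for the case $d>1$, and then treat three cases.

\emph{A criterion.} If $d>1$, then $\ell\nmid Q-1$, so $M_V$ and $Z$ are defined over $\Zl$. Choose a direct summand $N_V$ of this integral bimodule for each $V$. Let $\mathsf F_N$ and $\mathsf E_N$ be the resulting adjoint maps on class functions. We claim that if every irreducible character is an eigenvector of $H=\mathsf E_N\mathsf F_N-\mathsf F_N\mathsf E_N$, then its eigenvalue $h$ is constant on blocks.

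Let $\delta$ be multiplication by the characteristic function of the $\ell'$-elements. Each $N_V$ is projective on both sides, so its character is perfect \cite[Proposition 1.2]{Br}. Hence $\mathsf F_N$, $\mathsf E_N$ and $H$ commute with $\delta$. It follows that $h(\psi)=h(\psi')$ whenever $\langle\delta\psi,\psi'\rangle\ne0$. The blocks are the connected components of this relation \cite[Theorem 3.19]{Na}, which proves the claim.

For $i\in\overline{\mathbb F}_\ell^{\,\times}$, let $M_{V,i}$ be the summand on which $Z$ has generalised eigenvalue $i$ modulo the maximal ideal of $\Zl$.

\emph{Case 1: $d$ is even.} Then $Q^{d/2}\equiv-1$. For $u\in\frac12+\Z$, put
\[R_u=\big(S\cap(u+d\Z)\big)\cup\big(T\cap(u+\tfrac d2+d\Z)\big)\subset u+\tfrac d2\Z .\]
Take $N_V=M_{V,i}$ with $i=Q^{u+1/2}$. By Lemma \ref{branch}, $H$ is diagonal. Its eigenvalue is the number of addable boxes of residue $i$ minus the number of removable ones, that is,
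\[h_u=\sum_{x\in u+\frac d2\Z}\big(\mathbf 1_{R_u}(x)-\mathbf 1_{R_{u+1}}(x+1)\big).\]
By the criterion, $\chi$ and $\chi'$ have the same numbers $h_u$.

By Lemma \ref{comb}(1), neither symbol admits a move. This means that $R_u=\{x\in u+\frac d2\Z:x<z_u\}$ for some $z_u\in u+\frac d2\Z$. Then $h_u=\frac2d(z_u+1-z_{u+1})$. So the $h_u$ determine the $z_u$ up to a common translation. A non-zero translation changes the sum of the heights of $S$ and $T$, which is zero for both symbols. The two ordered symbols are therefore equal, and so are their charges.

\emph{Case 2: $d>1$ is odd.} Consider the blocks of the groups $X(V)$ whose characters have the given non-zero value of $|\kappa_\tau|$. By Theorem \ref{FS}, such a block determines the $d$-core of the partition in the lower row. Let $N_V$ be the sum of the bimodules $b'M_{V,i}\,b$, where $i$ is a power of $Q$ and $b,b'$ are such blocks with the same lower core.

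Adding a box to a partition changes its $d$-core, because $d>1$. Also $-1$ is not a power of $Q$ modulo $\ell$. By Lemma \ref{branch}, $\mathsf F_N$ therefore adds a box to the row $S$ in all possible ways if $S$ is the higher row, and vanishes otherwise. Any partition has one more addable box than removable boxes. So $H$ acts by $1$ when $\kappa_\tau>0$ and by $0$ when $\kappa_\tau<0$. The criterion gives the result.

\emph{Case 3: $d=1$.} Let $B$ be the block of $\chi$, and let $\rho\in\Irr X(V_0)$ be the cuspidal part of $\chi$. We show that $B$ determines $\rho$.

By the degree formula for cuspidal characters, $|X(V_0)|/\rho(1)$ is a product of powers of $2$, powers of $p$ and integers $Q^a+1$. So $\rho$ has defect zero. If $V=V_0$ we are done. Otherwise write $V=V_0\perp V_+$ with $V_+=W\oplus W^*$ and $W$ isotropic. Let $z\in\GL(W)$ be a scalar of order $\ell$. Its centraliser in $X(V)$ is the Levi subgroup $L=\GL(W)\times X(V_0)$. The Harish-Chandra restriction $\chi_L$ has a constituent $\pi\otimes\rho$.

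Let $y\in L$ be an $\ell'$-element. The centraliser of $zy$ lies in $L$, so all elements of $zyU_W$ are conjugate, where $U_W$ is the unipotent radical of the stabiliser of $W$. Thus $\chi(zy)=\chi_L(zy)$. The constituents of $\chi_L$ are $\ell$-regular, so $z$ acts trivially on them, and $\chi(zy)=\chi_L(y)$. By Brauer's second main theorem, the block of $\pi\otimes\rho$ induces to $B$.

Induce this block first to $Y=X(V_+)\times X(V_0)$. We get a block $b_+\otimes\rho$, which has a defect group $R\subset X(V_+)$ containing $z$. The space of $R$-fixed vectors is $V_0$, so $Y$ contains the normaliser of $R$. By Brauer's first main theorem, $R$ is a defect group of $B$, and $b_+\otimes\rho$ is the only block of $Y$ with defect group $R$ that induces to $B$. Since the defect groups of $B$ are conjugate, $B$ determines $(V_0,\rho)$ up to isometry.
\end{proof}

\subsection{Harish-Chandra series that meet a common block}

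\begin{Pro}\label{nec}
Let $\chi$ and $\chi'$ be $\ell$-regular characters in one block of $X(V)$. They have the same semisimple parameter, and the same sign $\eta$ in the odd orthogonal family. If $\kappa_\tau(\chi)\ne\kappa_\tau(\chi')$, then $\tau$ is $\ell$-unitary and \eqref{ineq} holds at $\tau$ for both characters.
\end{Pro}

\begin{proof}
The parameters agree by Theorem \ref{FS}. If $\tau$ is $\ell$-linear, moves preserve the charge, so the two values of $|\kappa_\tau|$ agree. Suppose that $\tau$ is $\ell$-unitary and that \eqref{ineq} fails for one of the characters. Its symbol is then its own core, by Lemma \ref{comb}(1). The other symbol has the same size and the same core, so again the values of $|\kappa_\tau|$ agree. In both situations the charges are equal. This is automatic in types S and U, and it is Proposition \ref{rigid} in type O.

In the odd orthogonal family, $\chi(-1)/\chi(1)$ is constant on the block. It equals $\eta\prod\omega_\tau(-1)^{n_\tau}$, where $\omega_\tau$ is the central character of $\tau$. The product depends only on $s(\chi)$. Indeed, $\omega_\tau$ is trivial for self-dual $\tau\neq\zeta$, and $2n_\zeta\equiv m_\zeta\pmod 4$. So $\eta$ is constant too.
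\end{proof}

\begin{Pro}\label{suf}
Consider a Harish-Chandra series of $\ell$-regular characters of $X(V)$. Let $\tau$ be $\ell$-unitary and satisfy \eqref{ineq} for this series, with $|\kappa_\tau|\ge2$. The series contains a character $\chi$ with the following properties.
\begin{enumerate}
\item The block of $\chi$ contains an $\ell$-regular $\chi'$ with $|\kappa_\tau(\chi')|=\big||\kappa_\tau|-4\big|$ and with the same absolute charges as $\chi$ at all $\tau'\neq\tau$.
\item If $\tau$ has type \textup{O} and $|\kappa_\tau|=2$, the block of $\chi$ contains a character $\psi$ with $\kappa_\tau(\psi)=0$.
\end{enumerate}
\end{Pro}

\begin{proof}
Take $\Sigma$, $\Sigma'$ and $\Sigma_0$ as in Lemma \ref{comb}(2), and choose $\chi$ with $\Sigma_\tau(\chi)=\Sigma$. Replace $\Sigma$ by $\Sigma'$ and keep all the other data. By (L1)--(L3) this defines a character of $X(V)$ with the same parameter and the same cores. By Theorem \ref{FS}, one of its $A$-conjugates lies in the block of $\chi$. This proves (1).

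For (2), let $\tau^\sharp$ be the orbit of the product of $\tau=\pm1$ and a primitive $\ell$-th root of unity. It has degree $d$. Since $d$ is even, it is self-dual of type U. Replace $\Sigma$ by $\Sigma_0$, and put at $\tau^\sharp$ the symbol of size $1$, whose charge is $-\frac32$. The dimension is unchanged. The parity condition in (L1) is preserved, since both of its sums change parity.

On the dual side, $\tau^\sharp$ occupies a non-split orthogonal space of dimension $d$, and the eigenspace of $\tau$ is now split. So the $\ell'$-part of the new parameter is conjugate to $s(\chi)$. The cores are unchanged, and we conclude again by Theorem \ref{FS}.
\end{proof}

\section{Classical $p$-adic groups}\label{sec4}

We return to the group $G\subset\tG$ of Section \ref{introB}, with $p$ odd, and we write $\mathcal V$ for its $\varepsilon$-hermitian space. We first define the labels, and then combine Theorem \ref{A} with the results of Section \ref{sec3}.

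\subsection{Labels}\label{labels}

The points of the building are the self-dual lattice functions on $\mathcal V$; see \cite{BT} and \cite[\S2]{LS}. The quotient $\tGa_x=\tG_x/G_x^+$ has the form
\[\tGa_x=X(V_1)\times X(V_2)\times\prod_b\GL_{a_b}(k),\qquad \dim V_1+\dim V_2+2\sum_b a_b=\dim_D\mathcal V.\]
The families of the two \emph{residual forms} $V_1$ and $V_2$ are as follows.
\[\begin{array}{|l|l|}\hline
G&V_1,\ V_2\\\hline
\text{symplectic}&\text{symplectic, symplectic}\\
\text{special orthogonal}&\text{orthogonal, orthogonal}\\
\text{unramified unitary}&\text{unitary, unitary}\\
\text{ramified unitary}&\text{orthogonal, symplectic}\\
\text{quaternionic hermitian}&\text{unitary, symplectic}\\
\text{quaternionic skew-hermitian}&\text{unitary, orthogonal}\\\hline
\end{array}\]
The Witt classes of $V_1$ and $V_2$ are determined by $\mathcal V$. Every shape with these Witt classes and the right total dimension occurs. Points near $x$ correspond to stabilisers of flags, isotropic in $V_1$ and $V_2$. If $G\neq\tG$, then $\Gamma_x$ is the kernel of $\det_{V_1}\det_{V_2}$. Otherwise $\Gamma_x=\tGa_x$.

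Each $V_i$ defines a duality $*_i$ on the cuspidal characters $\tau$. A \emph{class} $f$ is an orbit of the group generated by $*_1$ and $*_2$. An \emph{end} of $f$ is a pair $j=(i,\tau)$ with $\tau\in f$ and $\tau^{*_i}=\tau$. It inherits a type and a set of charges from Section \ref{recall}.

If $D$ is commutative, the two dualities coincide. In the quaternionic case they generate a group of order four, and their product is the Galois twist. In both cases, considering the stabiliser of $\tau$ shows that $f$ has two ends or none.

\begin{Def}
The \emph{label} $\Lambda(\chi)$ of $\chi\in\Irr(\tGa_x)$ is read from its cuspidal support $(\tau_1,\dots,\tau_t;\rho_1,\rho_2)$. The integer $n_f$ is the number of the $\tau_b$ lying in $f$. The charge of the end $j=(i,\tau)$ is $\kappa_\tau(\rho_i)$. The sign $\eta_i$ is that of $\rho_i$, when $V_i$ is odd orthogonal.
\end{Def}

By (L1), a family $(n_f,\kappa_j,\eta_i)$ is a label if and only if two conditions hold. First, $\sum_f m_f\deg f$ plus the number of odd orthogonal residual forms equals $\dim_D\mathcal V$. Second, the charges give the Witt classes of $V_1$ and $V_2$, which is at most one parity condition for each $i$.

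When $G\ne\tG$, twisting by $\det$ acts on labels by $\iota$, by the proof of Lemma \ref{sign}. When $G=\tG$, we let $\iota$ be the identity.

\begin{Lem}\label{dict}
The $\tG$-orbits of depth zero Bernstein classes of $G$ are in bijection with the labels modulo $\iota$. If $\chi_0$ is a constituent of $\chi|_{\Gamma_x}$, then $\s(\chi_0)$ corresponds to $\Lambda(\chi)$.
\end{Lem}

\begin{proof}
A Levi subgroup has the form $\prod_b\GL_{a_b}(D)\times G_0$, where $G_0$ is classical and is not the split $\SO_2$. By \cite[\S6]{MP}, the depth zero supercuspidal inertial classes of $\GL_a(D)$ correspond to the cuspidal characters of $\GL_a(k)$, taken up to Galois twist if $D$ is a quaternion algebra. The depth zero supercuspidal representations of $G_0$ correspond to the conjugacy classes of pairs formed by a vertex and an irreducible cuspidal representation of the finite quotient of its stabiliser.

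Up to the full isometry group, such a pair amounts to $(\rho_1,\rho_2)$, taken modulo the twist by $\det$ if $G\neq\tG$. Conjugation by $\tG$ also permutes the general linear factors and dualises them one at a time. So what remains of these factors is the family $(n_f)$. The last assertion follows from the construction of $\s(\chi_0)$ in Lemma \ref{types}.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

For any label $\Lambda$, let $\beta(\Lambda)$ be the $\tG$-orbit of the blocks containing its Bernstein classes. The blocks of $\Gamma_x$ covered by one block of $\tGa_x$ are conjugate. Moreover, a block covering $b$ contains a character above each character of $b$ \cite[Theorem 9.4]{Na}. Theorem \ref{A} and Lemma \ref{dict} therefore give the following two statements.
\begin{enumerate}
\item[(i)] If $\chi$ and $\chi'$ lie in one block of $\tGa_x$, then $\beta(\Lambda(\chi))=\beta(\Lambda(\chi'))$.
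\item[(ii)] The restriction of $\beta$ to the $\ell$-regular labels is surjective. Its fibres are the classes of the equivalence relation generated by $\iota$ and by the links in (i) between $\ell$-regular characters.
\end{enumerate}
The relation of Definition \ref{equiv} is an equivalence relation, because looseness of $f$ depends only on $m_f$ and on the charges at the ends of $f$. It is preserved by $\iota$. We must show that the links generate it.

\emph{Linked labels are $\ell$-equivalent.} Let $\chi$ and $\chi'$ be $\ell$-regular characters in one block of $\tGa_x$. In each factor of $\tGa_x$ they have the same semisimple parameter \cite[Theorem 9.12]{CE}. This gives (a), by (L3). Let $\ell$ be odd. By Proposition \ref{nec}, the signs $\eta_i$ agree. If the charges differ at an end $j=(i,\tau)$ of $f$, then $j$ is $\ell$-unitary and \eqref{ineq} holds for both characters in $X(V_i)$. Since $n_\tau\le n_f$, the class $f$ is loose for both labels. This gives (b).

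For the converse we use the following construction. Given a label $\Lambda$ and an end $j=(i,\tau)$ of $f$, we can choose $x$ and a Harish-Chandra series of $\tGa_x$ with label $\Lambda$ in which all $n_f$ factors of class $f$ lie in $X(V_i)$ and are equal to $\tau$. We say that this series is \emph{gathered at $j$}. It satisfies $n_\tau=n_f$.

\emph{The case $\ell=2$.} By Lemma \ref{twofinite}, two $2$-regular characters of $X(V_i)$ with the same semisimple parameter lie in one block. This also holds for the full orthogonal group, because the identity component has index two. Gather at $j$. By (L3), we may then replace $\kappa_j$ by any charge of least absolute value in its class modulo $4$, adjusting $n_f$, without changing $\beta$. We may likewise change each $\eta_i$. Doing this at every end brings any two labels satisfying (a) to the same label.

\emph{The case of odd $\ell$.} Call a label \emph{reduced} if $|\kappa_j|\le2$ at every $\ell$-unitary end of every loose class.

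Suppose that $\Lambda$ is not reduced, and choose a loose class $f$ where the condition fails. Among the $\ell$-unitary ends of $f$, let $j$ have the largest $|\kappa_j|$. Then $|\kappa_j|>2$, and $j$ satisfies \eqref{ineq} with $n=n_f$. Gather at $j$ and apply Proposition \ref{suf}(1). We obtain a label linked to $\Lambda$, hence $\ell$-equivalent to it, with a smaller value of $\sum_jr(\kappa_j)$. By induction, every $\ell$-regular label is joined by links to a reduced one.

Now take two $\ell$-equivalent reduced labels. A class modulo $4$ contains only one charge of absolute value at most $2$, except for the two charges $\pm2$ in type O. So the labels differ only in the signs of such charges, at $\ell$-unitary ends of loose classes. It suffices to change one of these signs, say at $j=(i,\tau)$.

The value $|\kappa_j|=2$ is maximal among the $\ell$-unitary ends of its class, so $j$ satisfies \eqref{ineq} with $n=n_f$. Gather at $j$, and take $\chi$ and $\psi$ as in Proposition \ref{suf}(2). Let the element $a_\tau$ of Lemma \ref{sign} act on the factor $X(V_i)$. Then $a_\tau\chi$ and $a_\tau\psi$ also lie in one block. Moreover $\Lambda(a_\tau\psi)=\Lambda(\psi)$, because $\kappa_\tau(\psi)=0$. By (i),
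\[\beta(\Lambda(\chi))=\beta(\Lambda(\psi))=\beta(\Lambda(a_\tau\psi))=\beta(\Lambda(a_\tau\chi)).\]
The label $\Lambda(a_\tau\chi)$ differs from $\Lambda(\chi)$ exactly in the sign of $\kappa_j$. So $\ell$-equivalent labels have the same image under $\beta$. Together with (ii), this proves (1) and the first assertion of (2).

\emph{The size of an orbit.} Let $G\neq\tG$, and fix an $\ell$-regular label. If $n_1$ or $n_\zeta$ is non-zero, the reflection exchanging the two isotropic lines of such a factor lies in $\tG\setminus G$ and fixes the Bernstein class. If some $V_i$ has odd dimension, or some charge of type O is non-zero, then $\rho_1\otimes\rho_2$ is not fixed by the twist by $\det$. Its restriction to the kernel of $\det$ is then irreducible, and the Bernstein class is again $\tG$-stable. In all these cases the block is $\tG$-stable.

In the remaining case, both $V_i$ have even dimension and $m_1=m_\zeta=0$. Then $G$ splits over an unramified extension. The Deligne--Lusztig parameter of a Bernstein class defines a geometric semisimple conjugacy class in the dual group $\SO_{2N}$. This is the invariant of \cite{La1}, and by Theorem \ref{A} it is constant on the $\ell$-regular classes of a block. Here it has no eigenvalue $\pm1$, so the outer automorphism moves it. Hence $\tG$ moves the block.\qed

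\subsection{Comparison with earlier decompositions}

Suppose that $G$ splits over an unramified extension. The factors of \eqref{lanard} are obtained by linking two characters whenever they have the same rational semisimple parameter \cite[\S\S2--3]{La2}. The argument given above for $\ell=2$ applies to these links for any $\ell$. So, up to conjugation by $\tG$, these factors correspond to the classes for condition (a) alone. Here are some special cases of Theorem \ref{B}, with $\ell$ odd.

\begin{enumerate}
\item Suppose that $q$ has odd order modulo $\ell$. Then no end is $\ell$-unitary. For every classical group, each block contains exactly one $\ell$-regular Bernstein class.
\item Let $G$ be an unramified unitary group and $\ell\mid q+1$. Every end is $\ell$-unitary, with $d_f=1$. Every class that has ends and satisfies $m_f>0$ is loose. So the factors of \eqref{lanard} are blocks.
\item For the unipotent classes of $\Sp_{2N}$, write $|\kappa_1|=2s+1$ and $|\kappa_2|=2s'+1$. The class $f=1$ is loose when $d=d_f$ is even and $s(s-1)+s'(s'+1)\le N-d/2$, or the same holds with $s$ and $s'$ exchanged. This recovers the list in \cite{La3}.
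\item For $\Sp_4$, the parameter $\mathrm{diag}(1,-1,-1,-1,-1)$ gives two factors of \eqref{lanard}, as computed in \cite{La2}. One of them has the four labels with $n_\zeta=0$ and charges $(\pm2,\pm2)$ at the ends of $\zeta$. It is a block if $\ell\mid q+1$, and a product of four blocks otherwise.
\end{enumerate}

\subsection{Proof of Corollary \ref{C}}

The group $G$ is tamely ramified, because $p$ is odd. Under the hypothesis on $p$, the main result of \cite{DF} gives a decomposition and equivalences
\[\Rep_{\Zl}(G)=\prod_{(\phi,I)}\Rep_{\Zl}^{\phi,I}(G),\qquad \Rep^{\phi,I}_{\Zl}(G)\simeq\Rep^0_{\Zl}(G_{\phi,I}),\]
where $G_{\phi,I}$ is the centraliser of a torus in $G$. Decompose $\mathcal V$ under this torus. Then $G_{\phi,I}$ is the product of the classical group of the fixed subspace with unitary groups and groups $\GL_m(D')$ over finite extensions of $F$.

By Theorem \ref{A}, the depth zero blocks of a product of groups correspond to tuples of blocks of the factors. Theorem \ref{B} treats the classical factors. For $\GL_m(D')$, each $\Gamma_x$ is a product of finite general linear groups, and $\ell$-regular characters in one block have the same cuspidal support. So the blocks correspond to the $\ell$-regular Bernstein classes, in agreement with \cite{Vi,He,SS}.\qed

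\end{document}
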